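\documentclass{iopart}
\usepackage{iopams}
\usepackage{amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\begin{document}
\title{Rigidity and finiteness of quasicrystals with perfect matching rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cut-and-project patterns with polyhedral atomic surfaces and finitely generated cohomology of the hull are studied in arbitrary dimension and codimension. It is proved that such a pattern has perfect undecorated matching rules if and only if its arrangement of singular hyperplanes is rigid under parallel displacements. This condition reduces to finite linear algebra, and it forces an inflation symmetry. In dimensions two and three, and more generally for $d$-dimensional patterns with a lattice of rank $2d$, only finitely many patterns with perfect rules have a given Euler characteristic, up to mutual local derivability, linear maps and reprojection. In the plane the least Euler characteristic is $3$, attained by a single class based on the golden mean. For $d=4$ and rank $6$ finiteness fails. Isolated matching faults are classified for $d\ge3$ and rank $2d$, and the icosahedral Ammann-Kramer tiling is shown to have no irremovable ones.
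\end{abstract}

\section{Introduction}
Classical crystallography rests on a finiteness theorem: the space groups of a given dimension can be listed. For quasicrystals the natural equivalence is mutual local derivability (MLD) \cite{MLD}, and there is a continuum of classes even for a fixed lattice and a fixed cut. One may hope to reduce this variety by keeping only the structures that are enforced by local constraints, or {\em matching rules}, and to label those by the cohomology of their hull \cite{FHK}. Kalugin \cite{Kalugin} connected the two ideas. Starting from a condition that matching rules place on the faces of the atomic surface, he identified the cohomology ring of the hull with that of the complement of an arrangement of subtori in a torus. He proposed such invariants as discrete parameters of quasicrystals and as charges of matching faults. Three questions then arise. Which patterns have matching rules? How far does the cohomology determine such a pattern? Which faults actually occur?

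The first question has a long history. Levitov \cite{Levitov} found necessary conditions on the slope, Katz \cite{Katz} constructed rules for the icosahedral tiling, and Burkov \cite{Burkov} showed that the undecorated octagonal tiling has none. Le determined which generalized Penrose tilings have rules \cite{Le95}, and proved that rules for a canonical tiling force an algebraic slope \cite{Le97}. Rules with extra decorations exist in much greater generality \cite{LPS,FS}. The closest general results are due to B\'edaride and Fernique. They characterized the planes in $\R^4$ that have weak rules \cite{BF17}, and the slopes that local patterns single out among canonical tilings {\em already assumed} to be planar and of generic slope \cite{BF20}. To our knowledge, no necessary and sufficient condition for perfect rules was known for general atomic surfaces in dimension three.

In this paper we address the three questions for patterns with finitely generated cohomology. Theorem \ref{main} says that perfect rules exist exactly when the singular hyperplanes cannot be displaced parallel to themselves without destroying an incidence, apart from trivial motions. Theorem \ref{finite} says that in the physical dimensions the Euler characteristic of the hull determines a pattern with perfect rules up to finitely many possibilities, and Theorem \ref{golden} gives the first entry of the planar list. Theorem \ref{faults} classifies isolated faults in space.

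Let us now fix the geometric setting, which is that of \cite{FHK,GHK}. Let $\R^N=E_\parallel\oplus E_\bot$, with summands of dimensions $d$ and $n$. Let $\Gamma$ be a lattice whose two projections $\gamma\mapsto\gamma_\parallel$, $\gamma\mapsto\gamma_\bot$ are injective and have dense images $\Gamma_\parallel$, $\Gamma_\bot$. The atomic surface $S\subset E_\bot$ is a finite union of compact $n$-dimensional polytopes. Coloured patterns and the Penrose tilings reduce to this form up to MLD \cite{Walton}. Denote by $\HH_\gamma$ the finite set of hyperplanes spanned by the $(n-1)$-dimensional faces of $S+\gamma_\bot$, and put $\HH=\bigcup_\gamma\HH_\gamma$. A point $x\in E_\bot$ lying on none of them is {\em non-singular} and defines the pattern
\[
P(x)=\{\gamma_\parallel : x\in S+\gamma_\bot\}.
\]
These sets are relatively dense, uniformly in $x$. A subset of $E_\parallel$ is {\em $R$-legal at $q$} if it coincides in the ball $B_R(q)$ with a translate of some $P(x)$. The hull $\Omega$ consists of the sets that are $R$-legal everywhere for all $R$. The pattern has {\em perfect matching rules} if one value of $R$ already guarantees membership in $\Omega$.

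Nonempty intersections of hyperplanes of $\HH$ are called {\em flats}, and flats of dimension zero are {\em vertices}. The group $\Gamma$ acts on them through $\Gamma_\bot$. The pattern is {\em almost canonical} if the $\Gamma$-translates of each face of $S$ cover the hyperplane of that face. For such patterns, the \v{C}ech cohomology $H^*(\Omega;\Z)$ is finitely generated if and only if the number $L$ of $\Gamma$-orbits of vertices is finite (\cite{FHK}, Theorems IV.2.9 and V.2.5; see \cite{GHK}, section 2, where it is also noted that finite generation requires the pattern to be almost canonical).

{\em Throughout the paper, patterns are almost canonical and have finitely generated cohomology.} This covers all the examples of \cite{Kalugin}. For convex $S$, finite generation is equivalent to the number of patches of radius $R$ growing like $R^d$ \cite{Julien}.

\section{Matching rules and flexes}
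\label{flexes}
Write each $h\in\HH$ as $\{k_h(x)=c(h)\}$, using the same linear form for parallel hyperplanes. A {\em sign function} is any map $s:\HH\to\{+,-\}$. For $x\notin h$ put $s_x(h)=\sgn(k_h(x)-c(h))$. We call $s$ {\em realizable} on a family of hyperplanes if it agrees there with $s_x$ for some non-singular $x$. Every sign function defines a set
\[
P[s]=\{\gamma_\parallel : s=s_x \mbox{ on } \HH_\gamma \mbox{ for some non-singular } x\in S+\gamma_\bot\},
\]
and $P[s_x]=P(x)$. Conversely, the signs can be read locally from the pattern. The proof is in the Appendix.

\begin{lemma}
\label{reading}
For every $r$ there is $R$ with the following property. If $P(x)$ and $P(x')$ coincide in $B_R(q)$, then $|x-x'|<1/r$, and $s_x=s_{x'}$ on $\HH_\gamma$ whenever $|\gamma-(q+x)|\le r$.
\end{lemma}

It follows that two atomic surfaces with the same $\HH$ give MLD patterns. We say that two patterns have the same {\em affine type} if an affine bijection of their internal spaces carries $\HH$ to $\HH'$ and its linear part carries $\Gamma_\bot$ to $\Gamma'_\bot$. Such patterns become MLD after a linear map of the physical space and a reprojection, that is, a change of the direction along which $\Gamma$ is projected to $E_\parallel$.

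The following notion is known in rigidity theory as a parallel redrawing \cite{Whiteley}.

\begin{definition}
A function $u:\HH\to\R$ is a {\em flex} if for every $y\in E_\bot$ there is $v\in E_\bot$ with $u(h)=k_h(v)$ for all $h\ni y$. The flex is {\em trivial} if $v$ can be chosen as an affine function of $y$, and is a {\em translation} if $v$ can be chosen constant. The arrangement $\HH$ is {\em rigid} if all its flexes are trivial.
\end{definition}

To make rigidity a finite condition we need the arithmetic of $\HH$ (compare \cite{FHK}, chapter V). Let $k_1,\dots,k_m$ be the distinct forms. They span $E_\bot^*$, and the groups $M_i=k_i(\Gamma_\bot)$ are dense in $\R$. Suppose that the forms $k_i$, $i\in I$, make a basis, and choose one orbit of hyperplanes in each of these directions. In the coordinates $k_i$ their intersection points form a coset of $\prod_{i\in I}M_i$. Hence, with $J=L!$,
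\begin{equation}
\label{index}
\iota(I):=\Bigl[\,\prod_{i\in I}M_i:\Gamma_\bot\Bigr]\le L,\qquad J\prod_{i\in I}M_i\subset\Gamma_\bot .
\end{equation}
In particular, the stabilizer of every flat is dense in its direction space. Note also that every flat contains a vertex.

A {\em circuit} is a minimal dependent set of forms. Its relation $\sum a_jk_j=0$ has at least three terms, and any two of them satisfy
\begin{equation}
\label{comm}
Ja_iM_i\subset a_jM_j .
\end{equation}
To see this, complete the circuit without $k_j$ to a basis, and evaluate the relation on the vectors of the $i$th coordinate axis provided by (\ref{index}).

Adapting a term of \cite{BF20}, we call hyperplanes $h_0,\dots,h_l$ a {\em coincidence} if their forms make a circuit and they have a common point. The latter means $\sum a_jc(h_j)=0$. Since circuits span all linear relations, $u$ is a flex if and only if $\sum a_ju(h_j)=0$ for all coincidences. Given a coincidence, put $D=\bigcap_ja_jk_{h_j}(\Gamma_\bot)$. For $g\in D$ let $h_j(g)$ be the hyperplane in the orbit of $h_j$ with $c(h_j(g))=c(h_j)+g/a_j$. By (\ref{comm}), $D$ is dense in $\R$, and the $h_j(g)$ include the whole $J\Gamma$-orbit of $h_j$. Moreover,
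\begin{equation}
\label{family}
h_0(g_0),\dots,h_l(g_l)\mbox{ is a coincidence whenever } g_0+\dots+g_l=0 .
\end{equation}
Apply a flex $u$ to (\ref{family}) with $(g_j)=(g+g',-g,-g',0,\dots,0)$, and compare with the cases where $g$, $g'$ or both vanish. This shows that
\begin{equation}
\label{additive}
g\mapsto u(h_0(g))-u(h_0)\mbox{ is additive on } D .
\end{equation}

Now take $k_1,\dots,k_n$ as coordinates and write $k_j=\sum_{i\le n}a_{ji}k_i$ for $j>n$. Join $i$ to $j$ if $a_{ji}\ne0$. The components of this bipartite graph will be called {\em blocks}. Let block $b$ contain $n_b$ coordinates. Rescale the forms so that $a_{ji}=1$ on the edges of a spanning forest. By (\ref{comm}) the space $W_b=\Q M_i$ is then the same for all $i$ in the block, and after a common rescaling it contains $1$. Let $K_b$ be the field generated by the coefficients $a_{ji}$ of the block. Again by (\ref{comm}), $a_{ji}W_b=W_b$. Thus $K_b$ is a number field, and
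\begin{equation}
\label{module}
\Q\Gamma_\bot=\bigoplus_bW_b^{\,n_b},\qquad K_b\subset W_b\subset\R,\qquad W_b\ne\Q ,
\end{equation}
the last because $M_i$ is dense and finitely generated.

\begin{theorem}
\label{main}
The following are equivalent.
\begin{enumerate}
\item The pattern has perfect matching rules.
\item The arrangement $\HH$ is rigid.
\item {\rm (A)} $W_b=K_b$ for every block, and {\rm (B)} every $J\Gamma$-invariant flex is a translation.
\end{enumerate}
\end{theorem}

Condition (A) says that the directions of the faces fix the slope of the cut. Condition (B) says that the incidences fix the positions of the faces, even on a superlattice. It concerns the rank of a finite linear system, with one unknown for each $J\Gamma$-orbit of hyperplanes. The next two sections prove (i)$\Leftrightarrow$(iii). The purely algebraic equivalence (ii)$\Leftrightarrow$(iii) is proved in the Appendix.

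We record two observations. First, {\em under {\rm (A)} and {\rm (B)} every hyperplane $h$ belongs to a coincidence.} Otherwise the indicator function of its orbit would be a flex, and (B) would give a vector killed by all forms except $k_h$. Then $k_h$ would make a block by itself, with $K_b=\Q\ne W_b$.

The second observation will be called the {\em unit criterion}. Suppose that all $M_i$ equal one ring $\mathcal O$, that $\HH$ consists of the hyperplanes $k_i(x)\in\mathcal O$, and that each form lies in a circuit whose coefficients are units of $\mathcal O$. Then (B) holds. Indeed, $D=\mathcal O$ for these circuits, so by (\ref{additive}) a periodic flex is constant on each family of parallel hyperplanes. The definition of a flex at $y=0$ makes it a translation.

\section{Flexes as obstructions to matching rules}
A deformation that preserves all coincidences cannot be detected locally. For deformations of the slope of a canonical tiling this idea is used in \cite{Burkov,BF20}.

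\begin{proposition}
If {\rm (A)} or {\rm (B)} fails, the pattern has no perfect matching rules.
\end{proposition}

\begin{proof}
We first find a flex $u$ and a linear map $\Phi:\R^N\to E_\bot$ with
\begin{equation}
\label{equiv}
u(h+\gamma_\bot)=u(h)+k_h(\Phi\gamma)\qquad(\gamma\in J\Gamma),
\end{equation}
such that either $\Phi=0$ and $u$ is not a translation, or $\Phi|_{E_\parallel}\ne0$. The failure of (B) is the first case. If $W_b\ne K_b$, take a $K_b$-linear map $\varphi:\R\to\R$ that kills $1$ but not $W_b$. Put $u(h)=\varphi(c(h))$ in block $b$ and $u=0$ elsewhere. This is a flex, since the circuits of the block have coefficients in $K_b$. It satisfies (\ref{equiv}), where $\Phi\gamma$ is obtained by applying $\varphi$ to the coordinates of $\gamma_\bot$ in block $b$ and replacing the others by zero. This is not an $\R$-linear function of $\gamma_\bot$, so $\Phi|_{E_\parallel}\ne0$.

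For small $\epsilon>0$ define
\[
s(h)=\sgn\bigl(k_h(x)-c(h)-\epsilon u(h)\bigr),
\]
with $x$ chosen so that no argument vanishes. On $\HH_\gamma$ we have $c(h)+\epsilon u(h)=k_h(\gamma_\bot+\epsilon\Phi\gamma)+O(1)$. A bounded cell stays uniformly bounded when its faces move by bounded amounts. Hence
\begin{equation}
\label{tilt}
\gamma_\parallel\in P[s]\quad\Longrightarrow\quad|x-\gamma_\bot-\epsilon\Phi\gamma|\le C ,
\end{equation}
with $C$ independent of $x$ and $\epsilon$.

Fix $R$. We claim that $P[s]$ is $R$-legal everywhere if $\epsilon$ is small enough. Suppose that this fails at a point $q$, for a sequence of triples $(\epsilon,q,x)$ with $\epsilon\to0$. By (\ref{equiv}), translation by $\gamma\in J\Gamma$ replaces $(q,x)$ by $(q-\gamma_\parallel,x-\gamma_\bot-\epsilon\Phi\gamma)$. These shifts form a lattice close to $J\Gamma$, so we may assume that $q$ stays bounded and $x\to y$. Let $v$ be the vector that the flex assigns to $y$. On the hyperplanes through $y$ we have $s=s_{x-\epsilon v}$. On any other fixed hyperplane, both sides eventually equal $s_y$. By (\ref{tilt}) only finitely many $\gamma$, independent of $\epsilon$, matter in $B_R(q)$. Thus $P[s]$ eventually coincides there with $P(x')$, for a non-singular $x'$ near $x-\epsilon v$. This contradiction proves the claim.

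It remains to show that $P[s]\notin\Omega$. Suppose otherwise. Since $P[s]\subset\Gamma_\parallel$ and $P(x)+\gamma_\parallel=P(x+\gamma_\bot)$, the set $P[s]$ coincides on larger and larger balls with patterns $P(x_j)$. The $x_j$ are bounded; let $y$ be a limit point. Then
\begin{equation}
\label{sandwich}
y-\gamma_\bot\in\mathrm{int}\,S\quad\Longrightarrow\quad\gamma_\parallel\in P[s]\quad\Longrightarrow\quad y-\gamma_\bot\in S .
\end{equation}
Together with (\ref{tilt}), this shows that $\Phi$ is bounded on a relatively dense subset of $E_\parallel$, so $\Phi|_{E_\parallel}=0$. We are therefore in the case $\Phi=0$.

For $\gamma$ in a coset $\gamma_0+J\Gamma$, the condition $\gamma_\parallel\in P[s]$ now reads $x-\gamma_\bot\in S'$. Here $S'$ is the polyhedron obtained from $S$ by adding $\epsilon u(h+\gamma_{0\bot})$ to $c(h)$ for each $h\in\HH_0$. The coset projects densely, so (\ref{sandwich}) shows that the closure of $S'$ is $S+x-y$. For small $\epsilon$, parallel members of $\HH_0$ keep their order. Comparing faces gives $\epsilon u(h+\gamma_{0\bot})=k_h(x-y)$ for all $h\in\HH_0$ and all $\gamma_0$. Hence $u$ is a translation, a contradiction.
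\end{proof}

\section{Propagation of order along the walls}
\label{walls}
In this section we assume (A) and (B). As in the topological approach of \cite{Katz,Kalugin}, we regard a locally legal set as an undulating cut, and record on which side of each obstacle it passes. We then show that the coincidences leave no freedom in these choices. For three families of lines in the plane, a related rigidity appears in \cite{AHI}.

The embedding $K_b\subset\R$ splits the algebra $K_b\otimes_\Q\R$ as $\R\oplus U_b$, with $U_b\neq0$. By (\ref{module}),
\[
\R^N=\bigoplus_b(\R\oplus U_b)^{n_b},\qquad E_\parallel=\bigoplus_bU_b^{\,n_b}.
\]
Let $\pi:\R^N\to E_\parallel$ be the projection along $\bigoplus\R^{n_b}$. It is injective on $\Gamma$, and it may differ from the projection along $E_\bot$. Note that $N=2d$ exactly when all $U_b$ are lines.

Each form $k_i$ has coefficients in some $K_b$, and so defines a map $\R^N\to\R\oplus U_b$. Its components are $k_i(z_\bot)$ and $n_i(\pi z)$, where $n_i:E_\parallel\to U_b$ has the same coefficients as $k_i$. This map sends $\Gamma$ onto a lattice, and its kernel is spanned by the stabilizer of a hyperplane of direction $i$. We may therefore choose points $t(h)\in U_b$ with
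\[
t(h+\gamma_\bot)=t(h)+n_h(\pi\gamma).
\]
The pairs $(c(h),t(h))$ of one orbit form a translate of a lattice. Let $\rho_0$ bound the covering radii of these lattices. The {\em wall} of $h$ is the convex set
\[
Z_h=\{p\in E_\parallel:|n_h(p)-t(h)|\le\rho\}.
\]
We take $\rho\ge\rho_0$, so that the following holds.

\smallskip
\noindent(W) {\em Among the hyperplanes of one direction whose walls contain a given point, the values $c(h)$ meet every closed interval of length $2\rho_0$.}
\smallskip

\noindent Walls are equivariant under $\Gamma$ and $L$ is finite. So for large $\rho$ the walls of all hyperplanes through any one vertex have a common point. We require this too, as well as one more lower bound on $\rho$ specified in Step 4 below.

The next statement allows a hole, for use in section \ref{ico}.

\begin{proposition}
\label{structure}
There is $R$ with the following property. Let $Q$ be empty or, if $N=2d\ge6$, any ball in $E_\parallel$. Let $P$ be $R$-legal at all points outside $Q$. Then there are a point $y$ and a sign function $s$ such that:
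\begin{enumerate}
\item $s(h)=s_y(h)$ for all $h\not\ni y$;
\item $s$ is realizable on every family of hyperplanes with a common line, and, if $Q$ is empty, on every family with a common point;
\item a translate of $P$ coincides with $P[s]$ outside a bounded set, and everywhere if $Q$ is empty.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1: the sign function.} Take $r$ large compared with $\rho$, and let $R-1$ be given by Lemma \ref{reading}. Neighbouring $R$-patches of $P$ have common points, and the complement of $Q$ is connected. So after one translation of $P$ we have $P=P(x_q)$ in $B_R(q)$ for every $q\notin Q$, with $x_q$ non-singular. If $|q-q'|\le1$, then $|x_q-x_{q'}|<1/r$.

Interpolating linearly on a fixed periodic triangulation of mesh at most $1$, we get a map $w$ with Lipschitz constant $O(1/r)$ and $|w(q)-x_q|\le1/r$. If there is a hole, $w$ is defined outside a slightly larger ball $Q'$, and we extend it over $Q'$ with Lipschitz constant $O(1/r)$. The map
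\[
\psi(q)=\pi(q+w(q))=q+\pi w(q)
\]
differs from the identity by a contraction, so it is a homeomorphism of $E_\parallel$. Let $Q_1$ be a closed ball containing $\psi(Q')$, or the empty set if there is no hole. For $p\notin Q_1$ put $x(p)=x_{\psi^{-1}(p)}$.

Let $\psi(q)\in Z_h\setminus Q_1$ and $|q-q'|\le1$. We claim that $x_q$ and $x_{q'}$ lie on the same side of $h$. This is clear if the distance from $x_q$ to $h$ exceeds $1$. Otherwise the image of $q+x_q$ in $\R\oplus U_b$ is within $O(\rho)$ of $(c(h),t(h))$. We have $h\in\HH_\gamma$ for all $\gamma$ in a coset of the stabilizer of $h$, and the image of this coset is within $O(1)$ of the same point. The stabilizer is cocompact in the kernel, so one such $\gamma$ is within $O(\rho)$ of $q+x_q$. Lemma \ref{reading} now gives the claim.

Thus $s_{x(p)}(h)$ is locally constant on $Z_h\setminus Q_1$. This set is nonempty and connected: it is either convex, or a slab around a hyperplane of $\R^d$, $d\ge3$, with a ball removed. We can therefore define
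\begin{equation}
\label{signs}
s(h)=s_{x(p)}(h)\qquad\mbox{for any }p\in Z_h\setminus Q_1 .
\end{equation}
The walls of hyperplanes with a common point intersect. If the hyperplanes have a common line, this intersection is invariant under a nonzero subgroup of $\pi\Gamma$, so it is not contained in $Q_1$. This proves (ii).

{\em Step 2: the cut stays at a bounded height.} Points $p,p'\notin Q_1$ with $n_i(p)=n_i(p')$ lie in the same walls of direction $i$. By (W) and (\ref{signs}), $|k_i(x(p))-k_i(x(p'))|\le2\rho_0$. Set $x(p)=0$ on $Q_1$. Then there are locally bounded functions $f_i:U_b\to\R$ with
\[
k_i(x(p))=f_i(n_i(p))+O(1)\qquad\mbox{for all }p\in E_\parallel .
\]
In this step the bounds may depend on $P$. For $j>n$ and arbitrary $p_i\in U_b$ it follows that
\[
f_j\Bigl(\sum_ia_{ji}p_i\Bigr)=\sum_ia_{ji}f_i(p_i)+O(1).
\]
Keeping one variable gives $f_j(a_{ji}t)=a_{ji}f_i(t)+O(1)$. At least two coefficients are nonzero, and keeping two variables gives $f_j(t+t')=f_j(t)+f_j(t')+O(1)$.

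By the theorem of Hyers \cite{Hyers}, $f_j$ is within a bounded distance of the additive function $\lim_{l\to\infty}2^{-l}f_j(2^lt)$. This function is locally bounded, hence $\R$-linear. Every block contains an index $j>n$, because $K_b\ne\Q$. Moving along the spanning tree, we see that all $f_i$ of the block are within a bounded distance of one linear function $\varphi:U_b\to\R$. The remaining edges give $\varphi(a_{ji}t)=a_{ji}\varphi(t)$. So $\varphi$ is linear over $K_b\otimes\R$. The idempotent of the factor $U_b$ acts as the identity on $U_b$ and as zero on $\R$. Hence $\varphi=0$, and $x(p)$ is bounded.

{\em Step 3: the signs are exact.} Call a coincidence {\em good} if its walls have a common point $p\notin Q_1$. For a good coincidence the signs $\sgn(a_j)s(h_j)$ are not all equal, since they are the signs of the numbers $a_j(k_{h_j}(x(p))-c(h_j))$, whose sum is zero. For a coincidence that is not good, all $t(h_j)$ lie in a fixed bounded set. Hence only finitely many of the coincidences (\ref{family}) with $(g_j)$ in a bounded set fail to be good.

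Fix a coincidence $h_0,\dots,h_l$, and put $\sigma_j(g)=\sgn(a_j)s(h_j(g))$ for $g\in D$. By Step 2, $\sigma_j(g)=+$ for $g\ll0$ and $\sigma_j(g)=-$ for $g\gg0$. Let $\theta_j^+$ be the largest accumulation point of $\{\sigma_j=+\}$, and $\theta_j^-$ the smallest accumulation point of $\{\sigma_j=-\}$. Since $D$ is dense, $\delta_j=\theta_j^+-\theta_j^-\ge0$.

For $j\ge1$ choose $g_j$ close to $\theta_j^+$ with $\sigma_j(g_j)=+$, and let $g_1$ run through infinitely many such values. For all but finitely many of them, $g_0=-g_1-\dots-g_l$ has $\sigma_0(g_0)=-$. This and the same argument with opposite signs give
\begin{equation}
\label{thresholds}
\theta_0^-\le-\sum_{j\ge1}\theta_j^+,\qquad\theta_0^+\ge-\sum_{j\ge1}\theta_j^- .
\end{equation}
Thus $\delta_0\ge\delta_1+\dots+\delta_l$. The same holds with any index in place of $0$, and summing gives $\sum\delta_j\ge l\sum\delta_j$. As $l\ge2$, all $\delta_j$ vanish. Write $\theta_j=\theta_j^\pm$. By (\ref{thresholds}), $\sum\theta_j=0$.

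Suppose that $\sigma_0(g_0)=+$ for some $g_0>\theta_0$. The real solutions of $g_1+\dots+g_l=-g_0$ with $g_j<\theta_j$ form a nonempty open subset of an affine space of dimension $l-1\ge1$. The solutions in $D^l$ are dense in it. The set $\{\sigma_j=-\}$ has no accumulation point below $\theta_j$, so on a smaller bounded open set all $\sigma_j(g_j)$ equal $+$. This gives infinitely many coincidences that are not good, which is impossible. The other sign and the other indices are treated alike. Hence $\sigma_j(g)=\sgn(\theta_j-g)$ for all $g\ne\theta_j$.

Every hyperplane belongs to a coincidence. So for each $h$ there is a number $u(h)$ such that $s(h')=\sgn(u(h)-c(h'))$ for all $h'$ in the $J\Gamma$-orbit of $h$ with $c(h')\ne u(h)$. The values $c(h')$ are dense, so $u(h)$ is unique and $u$ is $J\Gamma$-invariant. On any coincidence $\theta_j=a_j(u(h_j)-c(h_j))$, whence $\sum a_ju(h_j)=0$. Thus $u$ is a flex. By (B), $u(h)=k_h(y)$ for some $y$, which is (i).

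{\em Step 4: the pattern.} Let $p=\psi(q)\notin Q_1$. By (i), (W) and (\ref{signs}), $|k_i(x_q-y)|\le2\rho_0$ for all $i$. By (i), $\gamma_\parallel\in P[s]$ implies $y\in S+\gamma_\bot$. So every $\gamma$ that contributes to $P[s]$ or to $P(x_q)$ in $B_1(q)$ lies within a bounded distance of $q+x_q$. For $h\in\HH_\gamma$ we then have $|n_h(p)-t(h)|\le C$, where $C$ depends neither on $P$ nor on $\rho$. We require $\rho\ge C$. Then $s=s_{x_q}$ on $\HH_\gamma$ by (\ref{signs}), and $P[s]=P(x_q)=P$ in $B_1(q)$. This proves (iii).
\end{proof}

If $s$ satisfies (i) and is realizable on the hyperplanes through $y$, then it is a pointwise limit of functions $s_x$ with $x\to y$, and so $P[s]\in\Omega$. Taking $Q$ empty, we conclude that (A) and (B) imply perfect matching rules.

The proof made no use of self-similarity, which is the other traditional source of matching rules. It turns out to be a consequence.

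\begin{corollary}
\label{inflation}
Let the pattern have perfect matching rules. Then, after a reprojection, there is an expanding linear map that takes each $P(x)$ to a set MLD with a member of $\Omega$. If $d\le3$, then $N=2d$ and $\Q\Gamma_\bot=K^d$ for a real quadratic field $K$.
\end{corollary}

\begin{proof}
We have $d=\sum n_b([K_b:\Q]-1)$ with $n_b\ge2$ and $K_b\ne\Q$. This gives the last statement.

Let $\varphi_b$ be a $K_b$-linear projection of $\R$ with kernel $K_b$. Then $h\mapsto\varphi_b(c(h))$ is a $\Gamma$-invariant flex, hence a translation. After moving the origin we thus have $c(h)\in K_b$ for all $h$. By Dirichlet's theorem, $K_b$ has a unit of modulus less than $1$ whose other conjugates have modulus greater than $1$. Replace these units by powers congruent to $1$ modulo a sufficiently divisible integer. Multiplication by them is then an automorphism $\Lambda$ of $\Gamma$ that expands $E_\parallel$ and preserves $\HH$. If we project by $\pi$, the set $\Lambda P(x)$ is the pattern with atomic surface $\Lambda S$ and parameter $\Lambda x$. The surfaces $S$ and $\Lambda S$ have the same $\HH$, so Lemma \ref{reading} applies.
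\end{proof}

The last step, from a lattice automorphism to an inflation, is standard; see \cite{HKW} for the general theory.

\section{Euler characteristic and the number of classes}
For a vertex $y$, let $\nu(y)$ be the number of hyperplanes through it. Let $\mu(y)$ be the absolute value of the M\"obius function $\mu(E_\bot,y)$ of the poset of flats. Deletion and restriction \cite{OT} give
\begin{equation}
\label{mobius}
\mu(y)\ge\nu(y)-n+1\ge1,
\end{equation}
and $\mu(y)=\nu(y)-1$ if $n=2$. The next formula is a form of the one in \cite{FHK}, chapter V. We derive it in the Appendix.

\begin{lemma}
\label{euler}
$\chi(\Omega)=(-1)^d\sum_y\mu(y)$, where the sum is over the $\Gamma$-orbits of vertices.
\end{lemma}

\begin{theorem}
\label{finite}
For every $d$ and $e$ there are only finitely many affine types of patterns with $N=2d$, perfect matching rules and $|\chi(\Omega)|\le e$. For $d\le3$ the condition $N=2d$ may be omitted.
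\end{theorem}

\begin{proof}
The last sentence follows from Corollary \ref{inflation}. By Lemma \ref{euler} and (\ref{mobius}), $L\le e$, and the number of orbits of hyperplanes is at most $\sum\nu(y)\le ne$. Hence $J$ and $m$ are bounded, and we may fix the graph of section \ref{flexes} and its spanning forest. All fields $K_b=W_b$ are quadratic. We show in turn that the directions, the lattice and the positions have finitely many possibilities.

{\em Directions.} Write $\mathrm N$ for the norm of $K_b$ and $|M|$ for the covolume of a lattice $M$ in $K_b\otimes\R$. Let $\Delta\ne0$ be a minor of $(a_{ji})$ within one block. Exchanging its column indices for its row indices turns $I=\{1,\dots,n\}$ into another basis $I'$. Computing the covolume of $\Gamma$ in both systems of coordinates gives
\begin{equation}
\label{norms}
|\mathrm N(\Delta)|\,\frac{\prod_{\mathrm{columns}}|M_i|}{\prod_{\mathrm{rows}}|M_j|}=\frac{\iota(I')}{\iota(I)} .
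\end{equation}
By (\ref{index}) the right side takes finitely many values.

To an oriented cycle of the graph assign the product of its entries $a_{ji}$ with alternating exponents $\pm1$. If the cycle has no chord, the minor on its rows and columns has just two terms, $\Delta=\Pi+\Pi'$. The ratio $\omega=\Pi'/\Pi$ is, up to sign and inversion, the product assigned to the cycle. Up to sign, each of $\Pi$ and $\Pi'$ is a product of $1\times1$ minors using every row and column once. So the covolumes in (\ref{norms}) cancel in $\Pi'/\Pi$ and in $\Delta/\Pi$. It follows that $\mathrm N(\omega)$ and $\mathrm N(1+\omega)$ take finitely many values, the latter being zero if $\Delta=0$. In a quadratic field
\[
\mathrm{tr}\,\omega=\mathrm N(1+\omega)-\mathrm N(\omega)-1 ,
\]
so $\omega$ lies in a finite set. Every cycle splits along chords into a bounded number of chordless ones, and the assigned products multiply. Each entry outside the forest is the product assigned to the cycle that it closes. Hence the matrix $(a_{ji})$, and with it the fields $K_b$, have finitely many possibilities.

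{\em Lattice.} Let $M$ be one of the $M_i$ of a block. By (\ref{comm}), the others satisfy $J^mM\subset M_i\subset J^{-m}M$, and $J^{2m+1}aM\subset M$ for an irrational entry $a$ of the block. So $M$ is a module over one of finitely many orders. It therefore has bounded index in the fractional ideal of $K_b$ that it generates. Multiplying all forms of the block by an element of $K_b$ does not change $(a_{ji})$. Since the class number is finite, we can use this freedom to put $M$ in a finite list. Then all $M_i$, and by (\ref{index}) also $\Gamma_\bot$, lie in finite lists.

{\em Positions.} Choose a representative $h_\alpha$ of each orbit. The orbit is determined by its direction $i$ and by $c(h_\alpha)$ modulo $M_i$. Move the origin so that $c(h_\alpha)=0$ for one representative in each coordinate direction. Each coincidence, with its relation normalized by $a_0=1$, gives a condition
\[
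\sum_ja_jc(h_{\alpha_j})\in\sum_ja_jk_{h_{\alpha_j}}(\Gamma_\bot),
\]
and there are finitely many possible systems of such conditions. A solution of the homogeneous system is a $\Gamma$-invariant flex. By (B) it is zero if it vanishes on the $n$ chosen representatives. Inverting the system block by block, we see that each $c(h_\alpha)$ lies in a finitely generated subgroup of $K_b$ determined by the system. This subgroup is finite modulo $M_i$.
\end{proof}

The restriction $N=2d$ cannot be dropped in general. Let $\lambda$ be a real algebraic integer such that $\lambda$ and $1-\lambda$ are units. Take $\Gamma=\Z[\lambda]^2\subset(\Q(\lambda)\otimes\R)^2$, with $E_\bot=\R^2$ given by the embedding $\Q(\lambda)\subset\R$. Let $\HH$ consist of the lines on which one of the forms
\begin{equation}
\label{four}
x_1,\qquad x_2,\qquad x_1+x_2,\qquad x_1+\lambda x_2
\end{equation}
takes a value in $\Z[\lambda]$. Any polygon bounded by such lines and using all four directions can serve as $S$. All $2\times2$ determinants of the forms are units, so there is one orbit of vertices and $|\chi(\Omega)|=3$. Condition (A) is clear and the unit criterion gives (B), so the pattern has perfect rules.

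Now let $\lambda>a$ solve $\lambda(\lambda-1)(\lambda-a)=1$, for $a=2,3,\dots$. These cubic numbers give patterns with $d=4$, $N=6$ and $\chi(\Omega)=3$. The cross-ratios of their four directions show that they belong to infinitely many affine types.

\section{Two-dimensional patterns}
By Corollary \ref{inflation}, a planar pattern with perfect rules has $N=4$ and a single block. Its forms can be normalized as $x_1$, $x_2$, $x_1+x_2$ and $x_1+\lambda_jx_2$. Condition (A) requires an irrational cross-ratio $\lambda_j$, so there are at least four directions. For the undecorated octagonal and dodecagonal tilings all cross-ratios are rational, in agreement with the known absence of rules. The Penrose tiling has five directions and a single orbit of vertices \cite{Kalugin}. Here (A) holds, and (B) is immediate because $J=1$.

We can also confirm, for perfect rules, a prediction of \cite{Kalugin}: the map $H^2(\R^4/\Gamma)\to H^2(\Omega)$ has rank $2$. As shown there, its kernel is spanned by the classes dual to the subtori of the arrangement. In the notation of section \ref{walls} these are multiples of $k_i\wedge n_i$, where $n_i$ has the Galois conjugate coefficients. They lie in the four-dimensional space $E_\bot^*\otimes E_\parallel^*$. For irrational $\lambda$, the four forms (\ref{four}) give independent classes, so the rank is $6-4=2$. This rank does not detect (B). Generic generalized Penrose tilings also have rank $2$ \cite{Kalugin}, but no perfect rules \cite{Le95}.

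The Penrose tiling has $\chi=4$. Exactly one class precedes it in the list provided by Theorem \ref{finite}. Put $\tau=(1+\sqrt5)/2$.

\begin{theorem}
\label{golden}
A planar pattern with perfect matching rules has $\chi(\Omega)\ge3$. Equality holds for exactly one affine type, namely (\ref{four}) with $\lambda=\tau$.
\end{theorem}

\begin{proof}
We have $\chi(\Omega)=\sum(\nu(y)-1)$. Choose four orbits of lines with different directions. Each of their six pairs meets at some vertex. A vertex with $\nu\le3$ accounts for at most $\frac32(\nu-1)$ pairs, so $\chi\ge4$ if all vertices are of this kind. Hence $\chi\le3$ forces a single orbit of vertices, with $\nu=4$ and $\chi=3$.

Place this vertex at the origin and normalize the forms as in (\ref{four}). Since $J=1$, (\ref{index}) and (\ref{comm}) show that all $M_i$ equal one lattice $M$, that $\Gamma_\bot=M^2$, and that $\lambda M=(1-\lambda)M=M$. Thus $\lambda$ and $1-\lambda$ have norm $\pm1$. Using $\mathrm{tr}\,\lambda=1+\mathrm N(\lambda)-\mathrm N(1-\lambda)$ and the fact that $\lambda$ is real, we find that its minimal polynomial is $x^2-3x+1$ or $x^2\pm x-1$. The six roots are the cross-ratios of one quadruple in different orders, so we may assume $\lambda=\tau$. Finally $\Z[\tau]$ is a principal ideal domain, so $M=\Z[\tau]$ after rescaling. The converse was checked in the previous section.
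\end{proof}

\section{Isolated faults and the Ammann-Kramer tiling}
\label{ico}
Call a sign function $s$ {\em faulty} if there is a vertex $y$ with two properties. First, $s=s_y$ on the hyperplanes that miss $y$. Second, $s$ is not realizable on the family of hyperplanes through $y$, but is realizable on every subfamily with a common line. There are finitely many faulty sign functions modulo $\Gamma$. For finite arrangements, Yoshinaga \cite{Yoshinaga} showed that such locally consistent systems of half-spaces give homotopically nontrivial spheres in the complexified complement. This fits the description of point faults by homotopy classes proposed in \cite{Kalugin}.

\begin{theorem}
\label{faults}
Let the pattern have perfect matching rules and $N=2d\ge6$, and let $R$ be large enough. A set that is $R$-legal outside a bounded region coincides, outside a bounded region, either with a member of $\Omega$ or with a translate of $P[s]$ for a faulty $s$. Conversely, for every faulty $s$ the set $P[s]$ is $R$-legal outside a bounded region, and no bounded modification turns it into a member of $\Omega$.
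\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{structure} and the remark after it.

Let $s$ be faulty. In $B_R(q)$ only those $\gamma$ with $y\in S+\gamma_\bot$ can contribute to $P[s]$. For $h\in\HH_\gamma$ we then have $|n_h(q)-t(h)|\le C$, with $C$ independent of $q$. If this holds for $n$ independent hyperplanes through $y$, then $q$ lies in a bounded set. So for large $|q|$ the relevant hyperplanes through $y$ have a common line. Their signs are realized by non-singular points $x$ arbitrarily close to $y$, and $P[s]=P(x)$ in $B_R(q)$.

Suppose that $P[s]$ agrees outside a bounded set with a member of $\Omega$. The latter is then a limit of patterns $P(x_j)$ with $x_j\to y'$. As in the proof of Lemma \ref{reading}, density gives $y'=y$. For each $h\ni y$ there are infinitely many $\gamma$ such that $y$ lies on a face of $S+\gamma_\bot$ contained in $h$, and on no other hyperplane of $\HH_\gamma$. Taking one with $\gamma_\parallel$ far away, we get $s(h)=s_{x_j}(h)$ for large $j$. So $s$ is realizable on the hyperplanes through $y$, a contradiction.
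\end{proof}

For the Ammann-Kramer tiling, $\Gamma_\bot$ is generated by the cyclic permutations of $(0,\pm1,\tau)$, and $S$ is the zonotope spanned by these six vectors. Its faces pass through points of $\Gamma_\bot$ and are perpendicular to the two-fold axes. The unit vectors $\alpha$ along these axes form the root system $H_3$. For $\alpha=(1,0,0)$, and by symmetry for every root, $\alpha\cdot\Gamma_\bot=\Z[\tau]$. Thus $\HH$ consists of the planes $\alpha\cdot x\in\Z[\tau]$.

Every root lies in a triple of roots with zero sum. So there is one block, and the unit criterion gives (B). Four mirrors through a five-fold axis have an irrational cross-ratio, which gives (A). We recover the existence of perfect rules (compare \cite{Katz,Levitov}).

Hann, Socolar and Steinhardt \cite{HSS} found by exhaustive search that an illegally marked triacontahedron always forces further faults outside it, unlike the decapod defects of the Penrose tiling. For rules of sufficiently large radius, the corresponding statement holds for holes of any size and shape.

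\begin{corollary}
For the Ammann-Kramer tiling there is $R$ such that every set that is $R$-legal outside a bounded region can be made perfect by a bounded modification.
\end{corollary}

\begin{proof}
We show that no sign function is faulty. Since $2\alpha\cdot\beta\in\Z[\tau]$ for all roots, $\HH$ is invariant under the reflection in any of its planes. So the planes through a vertex are the mirrors of a finite reflection group, and a standard argument applies.

Let $s$ be realizable on every subfamily with a common line, and let $\Psi$ be the set of unit normals pointing to the sides chosen by $s$. Take a system of positive roots having the largest intersection with $\Psi$. All its simple roots lie in $\Psi$, since a simple reflection changes the system by just that root. A non-simple positive root can be written as $\beta=\beta'+2(\alpha\cdot\beta)\alpha$, where $\alpha$ is simple, $\alpha\cdot\beta>0$, and $\beta'$ is a positive root of smaller height. By induction $\alpha,\beta'\in\Psi$. The three mirrors have a common line, so $\beta\in\Psi$. Hence $\Psi$ is the positive system, and $s$ is realized by its chamber.
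\end{proof}

\section{Summary and discussion}
For polyhedral patterns with finitely generated cohomology, perfect matching rules are equivalent to the rigidity of the singular arrangement. Rigid patterns are arithmetic and, after reprojection, have an inflation symmetry. In two and three dimensions they can be listed in order of increasing $|\chi(\Omega)|$, with finitely many affine types for each value. In this sense the cohomology of the hull does provide the discrete parameters sought in \cite{Kalugin}.

Finiteness cannot be improved to uniqueness. Consider the forms (\ref{four}) over $\Z[\sqrt2]$ with $\lambda=1+\sqrt2$ and with $\lambda=1-\sqrt2$. Both patterns satisfy (A) and the unit criterion. Galois conjugation identifies their arrangements of subtori, but their cross-ratios are inequivalent, so their affine types differ.

We have not treated patterns with infinitely generated cohomology. For them the family of coincidences (\ref{family}), on which Step 3 depends, need not exist, and we make no claim about their matching rules. We have also not estimated the radius of the rules, which would require a quantitative form of Lemma \ref{reading}.

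\section{Appendix}
\begin{proof}[Proof of Lemma \ref{reading}]
Suppose that the statement fails for a sequence $R\to\infty$. Translating by $\Gamma$, we may keep $q+x$ bounded. Then $x'$ is bounded too, since the two patterns have a common point. Pass to a subsequence with $x\to y$ and $x'\to y'$. For every $\gamma$, the condition $y-\gamma_\bot\in\mathrm{int}\,S$ implies $y'-\gamma_\bot\in S$. By density $S+y'-y\subset S$, so $y'=y$ because $S$ is compact.

Thus it is the second assertion that fails. It involves finitely many hyperplanes, so along a subsequence a fixed $h$ separates $x$ from $x'$. Then $y\in h$. The stabilizer of $h$ is dense in its direction space. Hence there is $\gamma$ such that, near $y$, the set $S+\gamma_\bot$ is a half-space bounded by $h$. Eventually $\gamma_\parallel$ belongs to exactly one of $P(x)$ and $P(x')$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}$\Leftrightarrow${\rm (iii)} in Theorem \ref{main}]
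A trivial flex with $v=Ty+v_0$ satisfies $u(h+\gamma_\bot)=u(h)+k_h(T\gamma_\bot)$. If it is $J\Gamma$-invariant, then $T=0$. So rigidity implies (B). If (A) fails, the flex constructed after (\ref{equiv}) is nontrivial, because $\Phi\gamma$ is not a linear function of $\gamma_\bot$.

Conversely, assume (A) and (B), and let $u$ be a flex. Every hyperplane belongs to a coincidence. So by (\ref{additive}), for each $\gamma\in J\Gamma$ the flex $h\mapsto u(h+\gamma_\bot)-u(h)$ is $J\Gamma$-invariant. By (B) it equals $k_h(\Phi\gamma)$, and $\Phi$ is additive. The number $k_i(\Phi\gamma)$ depends only on $k_i(\gamma_\bot)$, so it equals $\varphi_i(k_i(\gamma_\bot))$ for a $\Q$-linear map $\varphi_i:W_b\to\R$.

Taking $\gamma_\bot$ on the $i$th coordinate axis gives $\varphi_j(a_{ji}w)=a_{ji}\varphi_i(w)$. Hence the maps $\varphi_i$ of a block coincide and are $K_b$-linear. By (A) they are multiplication by a real number $\kappa_b$. Subtracting the trivial flex $\kappa_bc(h)$ from $u$ leaves a $J\Gamma$-invariant flex, which is a translation.
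\end{proof}

\begin{proof}[Proof of Lemma \ref{euler}]
Count $E_\bot$ among the flats. For a flat $X$, let $\Gamma_X$ be its stabilizer. Let $C(X)$ be the group generated by the indicator functions of polytopes in $X$ whose faces lie in flats, modulo sets of measure zero in $X$. We use two facts from \cite{FHK} (see \cite{GHK}, section 3.1). The first is $H^i(\Omega)\cong H_{d-i}(\Gamma;C(E_\bot))$. The second is the exact sequence of $\Gamma_X$-modules
\[
0\to C(X)\to\bigoplus_{\dim Y=\dim X-1}C(Y)\to\cdots\to\bigoplus_{\dim Y=0}C(Y)\to\Z\to0 ,
\]
where $Y$ runs over the flats in $X$. It holds for every $X$, being a direct limit of augmented cellular chain complexes of $X$.

There are finitely many orbits of flats. By Shapiro's lemma and induction on the dimension, $H_*(\Gamma_X;C(X))$ has finite rank. Denote its Euler characteristic by $e(X)$. It equals $1$ for a vertex. If $\dim X>0$, the group $\Gamma_X$ is free abelian of positive rank and has Euler characteristic zero. The sequence then gives
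\[
\sum_{Y\subset X\ \mathrm{mod}\ \Gamma_X}(-1)^{\dim Y}e(Y)=0 ,
\]
where $Y=X$ is included. This recursion is solved by
\[
(-1)^{\dim X}e(X)=\sum_{y\in X\ \mathrm{mod}\ \Gamma_X}\mu(X,y),
\]
the sum being over vertices. Indeed, $\Gamma$ acts freely on vertices, and $\sum_{X\supset Y\ni y}\mu(Y,y)=0$ for $X\ne\{y\}$. Since $\mu(E_\bot,y)$ has sign $(-1)^n$, we get $e(E_\bot)=\sum_y\mu(y)$. Finally $\chi(\Omega)=(-1)^de(E_\bot)$.
\end{proof}

\end{document}
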